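\documentclass{article}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent\textbf{Proof}\ }{\hspace*{\fill}$\Box$\medskip}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Renormalization without conilpotency: coloured quasi-shuffles.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
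Algebra maps from a conilpotent Hopf algebra to an algebra $A$ correspond to Hopf algebra maps into the quasi-shuffle Hopf algebra $QSh(A)$. Menous and Patras derived from this adjunction universal formulas for renormalization. We remove the conilpotency hypothesis. For every algebra over every field, we show that the cofree Hopf algebra on $A$ has a basis of words coloured by matrices over $A$, and that its coproduct and product are a deconcatenation and a quasi-shuffle. Hoffman's isomorphism extends to it exactly when $A$ is commutative and the characteristic is zero. It is an algebra of rational series when $A$ is stably finite. In characteristic zero, this property for all the matrix algebras over $A$ characterizes stable finiteness, whereas the property for $A$ alone does not. The universal formulas for the Birkhoff decomposition extend to every coalgebra and to every map for which the decomposition exists.
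\end{abstract}

\section*{Introduction.}

Since the work of Connes and Kreimer \cite{CK}, perturbative renormalization is commonly phrased as a factorization $\varphi_-\ast\varphi=\varphi_+$ of a character $\varphi$ of a Hopf algebra $H$, with values in an algebra of amplitudes $A=A_+\oplus A_-$. Menous and Patras \cite{MP} showed that this factorization has to be computed only once, on the quasi-shuffle Hopf algebra $QSh(A)$. Their main theorem is the adjunction
\begin{equation}\label{eq:MP}
\Hom_{Alg}(H,A)\cong \Hom_{Hopf}(H,QSh(A))\qquad (H\text{ conilpotent}),
\end{equation}
a form of which goes back to Newman and Radford \cite{NR}. What makes it useful is that one can compute in $QSh(A)$: there is a basis of words, and there are closed formulas for all the operations.

Conilpotency excludes the coordinate rings of reductive groups, quantum groups, and any Hopf algebra with a nontrivial group-like element. On the category of all Hopf algebras, the forgetful functor to algebras still has a right adjoint, the cofree Hopf algebra. Its existence follows from adjoint functor theorems (Agore \cite{Ag}, Porst \cite{Po}). Chirvasitu constructed it as the largest subcoalgebra of an infinite product of bialgebras on which the shift is an antipode \cite{Ch1}, and identified it with the finite dual of a free Hopf algebra when $A$ is finite-dimensional \cite{Ch2}. The related cofree Hopf algebra on a bialgebra has recently been determined in the Artinian case \cite{AMS} and in the cocommutative case \cite{Ch3}. In another direction, Fang and Jian \cite{FJ} built quasi-shuffle Hopf algebras that are cofree relative to a base Hopf algebra given in advance. On the side of renormalization, Kock \cite{Ko} treated pointed bialgebras by reduction to maps equal to $1$ on group-like elements; see also \cite{KM}.

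To our knowledge, however, these works do not provide, for a general algebra $A$, a basis of the cofree Hopf algebra, its coradical filtration, or a combinatorial rule for its product. The purpose of the present article is to obtain them, with no hypothesis on $H$, on $A$ or on the ground field.

Here is the idea. Call a square matrix $X$ over $A$ \emph{totally invertible} if the operation ``invert, then transpose'' can be applied to it indefinitely. For commutative $A$ this just means that $X$ is invertible. We replace the word $a_1\dots a_n$ by a \emph{coloured word}
\[
[\lambda|X_0\,a_1\,X_1\cdots a_n\,X_n|v],
\]
where the colours $X_i$ are totally invertible, the letters $a_i$ are rectangular matrices over $A$, and $\lambda$, $v$ are a scalar row and a scalar column. These words span a Hopf algebra $CQSh(A)$, and ordinary words are those whose colours are all equal to $1$. We prove the following.
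\begin{enumerate}
\item For every Hopf algebra $H$,
\[
\Hom_{Alg}(H,A)\cong \Hom_{Hopf}(H,CQSh(A)).
\]
Words with simple colours, whose letters are taken modulo explicit coboundaries, give a basis of $CQSh(A)$ adapted to the coradical filtration. Over a perfect field, $CQSh(A)$ is a cotensor coalgebra (Thm.~\ref{mainthm}).
\item Hoffman's isomorphism between quasi-shuffles and shuffles extends to $CQSh(A)$ if and only if $A$ is commutative and the characteristic is zero (Thm.~\ref{thm:hoffman}).
\item If $A$ is stably finite, $CQSh(A)$ is an algebra of rational series in the completion of $QSh(A)$. In characteristic zero, $A$ is stably finite if and only if this holds for all the algebras $M_n(A)$. The equivalence is false if one only tests $n=1$ (Thm.~\ref{thm:series}).
\item A linear map from any coalgebra to $A$ has a Birkhoff decomposition if and only if its restriction to the coradical has one. The factors are then given by closed universal formulas (Thm.~\ref{thm:birkhoff}).
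\end{enumerate}

Two of our tools are borrowed. Iterated inverse transposes are the generators of Takeuchi's free Hopf algebra \cite{Ta} and of Manin's Hopf envelope \cite{Ma}. Once they are brought in, the adjunction itself is an application of Tannaka reconstruction, used for related universal objects in \cite{Ch2}; the content of item 1 lies in the description by words. That description has a precedent for coalgebras in Le Bruyn's account of the finite dual of a smooth complex algebra by its Ext-quiver \cite{LB}.

Section \ref{s1} collects what we need on coalgebras. Section \ref{s2} introduces totally invertible matrices, and Section \ref{s3} develops the calculus of coloured words. The main theorem is proved in Section \ref{s4}. Sections \ref{s5} and \ref{s6} compare $CQSh(A)$ with shuffles and with series. Section \ref{s7} returns to renormalization, and the last section is devoted to examples.

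\section{Notation and coalgebra fundamentals}\label{s1}

The ground field $k$ is arbitrary unless otherwise stated, and $A$ is a nonzero associative unital algebra. We follow the notation of \cite{MP} and refer to \cite{Mo} for generalities. The counit of a coalgebra $C$ is $\eta$, and its iterated coproducts are $\Delta^{[n]}:C\to C^{\otimes n}$, with $\Delta^{[0]}=\eta$. The space $\mathcal{L}(C,A)$ of linear maps is an algebra for the convolution $\ast$, with unit $e=\eta(\cdot)1_A$. The Hopf algebra $QSh(A)=\bigoplus_{n\ge 0}A^{\otimes n}$ has the deconcatenation coproduct and the product defined, for letters $a,b$ and words $v,w$, by
\[
av\star bw=a(v\star bw)+b(av\star w)+(a\cdot_Ab)(v\star w).
\]

Comodules are right comodules of finite dimension. The \emph{coefficients} of a comodule $(V,\rho)$ are the elements $(\lambda\otimes\Id)\rho(v)$, where $\lambda\in V^*$ and $v\in V$. We write $(v_i)$ and $(v_i^*)$ for dual bases of $V$ and $V^*$. If $\rho(v_l)=\sum_i v_i\otimes c_{il}$ and $\varphi\in\mathcal{L}(C,A)$, we set
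\[
\varphi_V=(\varphi(c_{il}))_{i,l}\in\End(V)\otimes A,\qquad\text{so that}\qquad (\varphi\ast\psi)_V=\varphi_V\psi_V .
\]

Let $V$ run over the simple comodules up to isomorphism, and let $D_V$ be the division algebra of endomorphisms of $V$. Taking coefficients identifies $\bigoplus_V V^*\otimes_{D_V}V$ with the coradical $K$ of $C$. A comodule is semisimple if and only if its coefficients lie in $K$. By Morita theory,
\begin{equation}\label{eq:morita}
(B_{VW})_{V,W}\longmapsto\bigoplus_{V,W}V^*\otimes_{D_V}B_{VW}\otimes_{D_W}W
\end{equation}
is an equivalence from families of $(D_V,D_W)$-bimodules to $K$-bicomodules of any dimension. With $\pi:C\to C/K$ the projection, we put
\[
\bar\Delta_n=\pi^{\otimes n}\circ\Delta^{[n]}.
\]
The $n$-th term of the coradical filtration is $\ker\bar\Delta_{n+1}$, and $\gr C$ is the associated graded coalgebra. The \emph{cotensor coalgebra} of a $K$-bicomodule $E$ is $K\oplus E\oplus (E\,\square_KE)\oplus\cdots$, with the deconcatenation coproduct.

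Let now $\W$ be an essentially small $k$-linear abelian category, with an exact faithful linear functor $X\mapsto V_X$ to finite-dimensional vector spaces. Let $Q(\W)$ be the vector space generated by symbols $[\lambda|X|v]$, bilinear in $\lambda\in V_X^*$ and $v\in V_X$, subject to
\begin{equation}\label{eq:coend}
[\mu f|X|v]=[\mu|Y|fv]\qquad\text{for all morphisms } f:X\to Y .
\end{equation}
It is a coalgebra for
\[
\Delta[\lambda|X|v]=\sum_i[\lambda|X|v_i]\otimes[v_i^*|X|v],\qquad \eta[\lambda|X|v]=\lambda(v).
\]
We use the reconstruction theorem in the following form, see \cite{Sch}.

\begin{proposition}\label{prop:tannaka}
\emph{(a)} The coactions $v\mapsto\sum_iv_i\otimes[v_i^*|X|v]$ on the spaces $V_X$ define an equivalence from $\W$ to the category of $Q(\W)$-comodules.

\emph{(b)} If $\W$ is the category of comodules of a coalgebra $C$, then $[\lambda|V|v]\mapsto(\lambda\otimes\Id)\rho(v)$ is a coalgebra isomorphism from $Q(\W)$ to $C$.
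\end{proposition}

\section{From Hopf algebras to matrices}\label{s2}

By a \emph{matrix} we mean an element $X\in\End(V_X)\otimes A$, where $V_X$ is a finite-dimensional vector space. A \emph{morphism} $f:X\to Y$ is a $k$-linear map $V_X\to V_Y$ such that $fX=Yf$; thus morphisms have scalar entries. Matrices form an abelian category. The subobjects of $X$ are the invariant subspaces, that is, the subspaces $W$ with $XW\subset W\otimes A$. The extensions of $Y$ by $X$ are the block matrices $\smat Xa0Y$. Such an extension splits if and only if the graph of some $k$-linear map $f:V_Y\to V_X$ is invariant, that is, if and only if $a$ is a \emph{coboundary}
\[
\partial f:=fY-Xf .
\]

The Kronecker product of square or rectangular matrices is defined by $(f\otimes a)\boxtimes(g\otimes b)=(f\otimes g)\otimes ab$. Its unit is the $1\times1$ matrix $\one=(1_A)$. The \emph{dual} of an invertible matrix $X$ is the matrix $X^\vee=(X^{-1})^t$ on $V_X^*$.

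\begin{definition}
A matrix $X$ is totally invertible if $X$, $X^\vee$, $X^{\vee\vee},\dots$ are all defined and invertible. We write $\mathcal I$ for the class of these matrices.
\end{definition}

For commutative $A$, all invertible matrices are in $\mathcal I$. For $A=M_2(k)$, the flip of $k^2\otimes k^2$ is an invertible $2\times2$ matrix over $A$ whose dual is not invertible.

\begin{definition}
A class $\W$ of matrices is wide if it contains the zero object and is stable under isomorphisms, kernels and cokernels of morphisms between its members, and extensions. It is rigid if moreover it contains $\one$, consists of invertible matrices, and is stable under $\boxtimes$ and duals. A map $\varphi\in\mathcal{L}(C,A)$ is of type $\W$ if $\varphi_V\in\W$ for every $C$-comodule $V$.
\end{definition}

Since a wide class is stable under extensions, the last condition only has to be checked on simple comodules. It depends therefore only on the restriction of $\varphi$ to the coradical.

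\begin{lemma}\label{lem:rigid}
The class $\mathcal I$ is rigid. Every algebra map from a Hopf algebra to $A$ is of type $\mathcal I$.
\end{lemma}

\begin{proof}
Let $X,Y$ be invertible. A morphism $f:X\to Y$ satisfies $fX^{-1}=Y^{-1}f$, so its kernel and cokernel are invertible. Their duals are respectively the cokernel and the kernel of the morphism $f^t:Y^\vee\to X^\vee$. An extension of $Y$ by $X$ is invertible, and its dual is an extension of $X^\vee$ by $Y^\vee$. The matrix $X\boxtimes Y=(X\boxtimes1)(1\boxtimes Y)$ is invertible, and the entries of its dual are the products $Y^\vee_{rs}X^\vee_{il}$, whence $(X\boxtimes Y)^\vee\cong Y^\vee\boxtimes X^\vee$. When $X,Y\in\mathcal I$, each of these three observations can be iterated. So $\mathcal I$ is rigid.

If $V$ is a comodule over a Hopf algebra, with coefficients $c_{il}$, then $V^*$ is a comodule with coefficients $S(c_{li})$, and the matrix $(S(c_{il}))$ is the inverse of $(c_{il})$. For an algebra map $\varphi$, it follows that $\varphi_V$ is invertible and that $(\varphi_V)^\vee=\varphi_{V^*}$. This too can be iterated.
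\end{proof}

Two smaller rigid classes will serve as illustrations. The class $\mathcal P$ consists of the matrices that are triangular in some basis, with diagonal entries in the group of units $A^\times$. The class $\mathcal N$ is defined in the same way, with diagonal entries equal to $1$. Both are wide by the Jordan--H\"older theorem.

\section{The coloured quasi-shuffle Hopf algebra $CQSh(A)$.}\label{s3}

Proposition \ref{prop:tannaka} applies to any wide class $\W$. The coalgebra $Q(\W)$ comes with a linear map
\[
j:Q(\W)\to A,\qquad j[\lambda|X|v]=\lambda Xv .
\]

\begin{proposition}\label{prop:hopf}
If $\W$ is rigid, $Q(\W)$ is a Hopf algebra with unit $[1|\one|1]$, for
\[
[\lambda|X|v]\,[\mu|Y|w]=[\lambda\otimes\mu|X\boxtimes Y|v\otimes w],\qquad S[\lambda|X|v]=[v|X^\vee|\lambda].
\]
The map $j$ is an algebra map, and $Q(\W)$ is commutative if $A$ is.
\end{proposition}

\begin{proof}
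Both operations respect (\ref{eq:coend}), since $\boxtimes$ and duality are functorial. The bialgebra axioms and the multiplicativity of $j$ are read off the formulas. The identities $X^{-1}X=1$ and $XX^{-1}=1$ say that the evaluation $X^\vee\boxtimes X\to\one$ and the coevaluation $\one\to X\boxtimes X^\vee$ are morphisms. By (\ref{eq:coend}), the two sums
\[
\sum_i[v_i\otimes v_i^*|X^\vee\boxtimes X|\lambda\otimes v],\qquad
\sum_i[\lambda\otimes v|X\boxtimes X^\vee|v_i\otimes v_i^*]
\]
are then equal to $\lambda(v)[1|\one|1]$. These are the antipode axioms. If $A$ is commutative, the flip is a morphism $X\boxtimes Y\to Y\boxtimes X$.
\end{proof}

\begin{definition}
The coloured quasi-shuffle Hopf algebra of $A$ is $CQSh(A):=Q(\mathcal I)$.
\end{definition}

Let us justify the name. Let $\W$ be wide. Take \emph{colours} $X_0,\dots,X_n\in\W$, acting on spaces $V_0,\dots,V_n$, and \emph{letters} $a_i\in\Hom_k(V_i,V_{i-1})\otimes A$. Inside a symbol, $X_0a_1X_1\cdots a_nX_n$ stands for the block matrix
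\[
\begin{pmatrix}X_0&a_1&&\\&X_1&\ddots&\\&&\ddots&a_n\\&&&X_n\end{pmatrix}\in\W ,
\]
and a product of matrices that forms a single letter is put in parentheses. A \emph{coloured word} of length $n$ is a symbol $[\lambda|X_0a_1\cdots a_nX_n|v]$ with $\lambda\in V_0^*$ and $v\in V_n$. Linear forms on a summand are always extended by zero. Most of our formulas come from the following expansion.

\begin{lemma}\label{lem:chains}
Let $Z$ be a matrix on $\bigoplus_{p}V_p$, where $p$ runs over a finite poset. Assume that its block $Z_{pq}$ vanishes unless $p\le q$, and that $X_p:=Z_{pp}\in\W$. Then, for $\lambda\in V_p^*$ and $v\in V_q$,
\[
[\lambda|Z|v]=\sum_{p=p_0<\dots<p_r=q}[\lambda|X_{p_0}Z_{p_0p_1}X_{p_1}\cdots Z_{p_{r-1}p_r}X_{p_r}|v].
\]
\end{lemma}

\begin{proof}
For each chain $c=(p_0<\dots<p_r)$ ending at $q$, with any starting point, let $V_c$ be a copy of $V_{p_0}$. Let $\hat Z$ be the matrix on $\bigoplus_cV_c$ that maps $V_c$ to itself by $X_{p_0}$ and, for each $p'<p_0$, to $V_{(p',c)}$ by $Z_{p'p_0}$. Both $Z$ and $\hat Z$ are iterated extensions of the $X_p$, hence lie in $\W$.

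The map that is the identity $V_c\to V_{p_0}$ on each summand is a morphism $\hat Z\to Z$. View $v$ in $V_{(q)}$. By (\ref{eq:coend}), $[\lambda|Z|v]=\sum_c[\lambda_c|\hat Z|v]$, where $c$ runs over the chains from $p$ to $q$ and $\lambda_c$ is the copy of $\lambda$ on $V_c$. For a fixed $c$, the summands not indexed by final segments of $c$ form an invariant subspace. The quotient is the bidiagonal matrix attached to $c$, and a second use of (\ref{eq:coend}) concludes the proof.
\end{proof}

\begin{proposition}\label{prop:words}
Coloured words are linear in each letter. For a $k$-linear map $f:V_i\to V_{i-1}$ they satisfy the reduction rule
\begin{multline}\label{eq:red}
[\cdots a_{i-1}X_{i-1}(\partial f)X_ia_{i+1}\cdots]\\
=[\cdots(a_{i-1}f)X_ia_{i+1}\cdots]-[\cdots a_{i-1}X_{i-1}(fa_{i+1})\cdots],
\end{multline}
where $a_0$ means $\lambda$ and $a_{n+1}$ means $v$. The coproduct is the deconcatenation
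\begin{equation}\label{eq:dec}
\Delta[\lambda|X_0a_1\cdots a_nX_n|v]=\sum_{r=0}^n\sum_i[\lambda|X_0a_1\cdots a_rX_r|v_{r,i}]\otimes[v_{r,i}^*|X_ra_{r+1}\cdots a_nX_n|v],
\end{equation}
where $(v_{r,i})_i$ is a basis of $V_r$. If $\W$ is rigid, the product is the quasi-shuffle
\begin{equation}\label{eq:qsh}
[\lambda|X_0a_1\cdots a_nX_n|v]\,[\mu|Y_0b_1\cdots b_mY_m|w]=\sum[\lambda\otimes\mu|Z_0c_1\cdots c_rZ_r|v\otimes w].
\end{equation}
The sum runs over the lattice paths from $(0,0)$ to $(n,m)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. The vertex $(p,q)$ has colour $X_p\boxtimes Y_q$, and the three kinds of steps arriving at it carry respectively the letters
\[
a_p\boxtimes Y_q,\qquad X_p\boxtimes b_q,\qquad a_p\boxtimes b_q .
\]
Finally, with $d_{pq}$ the transpose of the product $X_p^{-1}a_{p+1}X_{p+1}^{-1}\cdots a_qX_q^{-1}$,
\begin{multline}\label{eq:antipode}
S[\lambda|X_0a_1\cdots a_nX_n|v]\\=(-1)^n\sum_{0=p_0<\dots<p_r=n}[v|X_{p_r}^\vee d_{p_{r-1}p_r}X_{p_{r-1}}^\vee\cdots d_{p_0p_1}X_{p_0}^\vee|\lambda].
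\end{multline}
\end{proposition}

\begin{proof}
Cut the bidiagonal matrix at the letter under consideration into two diagonal blocks $P$ and $R$. For $c,c'\in k$, the map $(x,y)\mapsto(x,cy,c'y)$ is a morphism
\[
\begin{pmatrix}P&ca+c'a'\\0&R\end{pmatrix}\longrightarrow M=\begin{pmatrix}P&a&a'\\0&R&0\\0&0&R\end{pmatrix}.
\]
The word with letter $ca+c'a'$ is thus $[\lambda|M|(0,cv,c'v)]$, which is linear in $(c,c')$.

Let $Z$ be the matrix on the left of (\ref{eq:red}), and let $g=1+f$, with $f$ placed in block $(i-1,i)$. The matrix $g^{-1}Zg=Z+Zf-fZ$ differs from $Z$ in at most three blocks: it has $0$ in position $(i-1,i)$, $a_{i-1}f$ in position $(i-2,i)$ if $i>1$, and $-fa_{i+1}$ in position $(i-1,i+1)$ if $i<n$. Applying Lemma \ref{lem:chains} to $[\lambda|Z|v]=[\lambda g|g^{-1}Zg|g^{-1}v]$ gives (\ref{eq:red}).

Formula (\ref{eq:dec}) follows from (\ref{eq:coend}), because $V_0\oplus\dots\oplus V_r$ is a subobject of the bidiagonal matrix and $V_r\oplus\dots\oplus V_n$ is a quotient. Formula (\ref{eq:qsh}) is Lemma \ref{lem:chains} for the Kronecker product of two bidiagonal matrices, indexed by $\{0,\dots,n\}\times\{0,\dots,m\}$. Formula (\ref{eq:antipode}) is Lemma \ref{lem:chains} for the dual of a bidiagonal matrix, whose block $(q,p)$ is $(-1)^{q-p}d_{pq}$ for $p<q$.
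\end{proof}

\section{Universal property and structure}\label{s4}

Let $\W$ be a wide class, and let $\mathcal S$ be a set of representatives of the simple objects of the abelian category $\W$. For $X,Y\in\mathcal S$, let $D_X$ be the division algebra of endomorphisms of $X$; it is $k$ when $k$ is algebraically closed. Consider the $(D_X,D_Y)$-bimodules
\[
L_{XY}=\Hom_k(V_Y,V_X)\otimes A,\qquad E_{XY}=L_{XY}/\partial\Hom_k(V_Y,V_X),
\]
and set
\[
T_n=\bigoplus_{X_0,\dots,X_n\in\mathcal S}V_{X_0}^*\otimes_{D_{X_0}}E_{X_0X_1}\otimes_{D_{X_1}}\cdots\otimes_{D_{X_{n-1}}}E_{X_{n-1}X_n}\otimes_{D_{X_n}}V_{X_n}.
\]
By Proposition \ref{prop:tannaka}, $T_0$ is the coradical $K$ of $Q(\W)$. Formula (\ref{eq:dec}) makes $T=\bigoplus_nT_n$ a graded coalgebra. For $n\ge1$, the component
\begin{equation}\label{eq:top}
T_n\longrightarrow T_1^{\otimes n}
\end{equation}
of $\Delta^{[n]}$ is obtained by inserting the inclusion $D_X\subset V_X\otimes V_X^*$ at each inner colour. It is injective, since all modules over a division algebra are flat. Moreover $V_X\,\square_KV_Y^*$ is $D_X$ if $X=Y$ and $0$ otherwise, so the image of (\ref{eq:top}) is the $n$-th cotensor power of $T_1$. Hence $T$ is the cotensor coalgebra of $T_1$ over $K$.

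\begin{theorem}\label{mainthm}
Let $A$ be an algebra over an arbitrary field, and take $\W=\mathcal I$.
\begin{enumerate}
\item For every Hopf algebra $H$, composition with $j$ is a natural bijection
\[
\Hom_{Hopf}(H,CQSh(A))\cong\Hom_{Alg}(H,A).
\]
\item The $n$-th term of the coradical filtration of $CQSh(A)$ is the span $F_n$ of the words of length at most $n$ with colours in $\mathcal S$. The maps
\[
\theta_n:T_n\to F_n/F_{n-1},\qquad \lambda\otimes\bar a_1\otimes\dots\otimes\bar a_n\otimes v\mapsto[\lambda|X_0a_1\cdots a_nX_n|v],
\]
form an isomorphism of graded coalgebras $T\cong\gr CQSh(A)$. In particular, any basis of $T$ made of such tensors lifts to a basis of $CQSh(A)$ made of coloured words.
\item Assume that the algebras $D_X$ are separable, as is the case when $k$ is perfect. Then the projections $L_{XY}\to E_{XY}$ have bimodule sections, and any choice of sections lifts $\theta$ to an isomorphism of coalgebras $\Phi:T\to CQSh(A)$.
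\end{enumerate}
Assertions 2 and 3 hold for $Q(\W)$ whenever $\W$ is wide. Assertion 1 holds for $Q(\W)$ and algebra maps of type $\W$ whenever $\W$ is rigid.
\end{theorem}

We first isolate the universal property of $Q(\W)$ as a coalgebra.

\begin{lemma}\label{lem:univ}
Let $\W$ be wide and $C$ be a coalgebra. Composition with $j$ is a bijection from coalgebra maps $C\to Q(\W)$ to linear maps $\varphi:C\to A$ of type $\W$. Its inverse $\varphi\mapsto\tilde\varphi$ is given on the coefficients of a comodule $V$ by
\begin{equation}\label{eq:tilde}
\tilde\varphi\big((\lambda\otimes\Id)\rho(v)\big)=[\lambda|\varphi_V|v].
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi$ is of type $\W$, then $V\mapsto\varphi_V$ is a functor from $C$-comodules to $\W$ that does not change the underlying spaces. By Proposition \ref{prop:tannaka}(b), formula (\ref{eq:tilde}) defines a coalgebra map, and $j\circ\tilde\varphi=\varphi$.

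Conversely, a coalgebra map $F:C\to Q(\W)$ turns each $C$-comodule $V$ into a $Q(\W)$-comodule. By Proposition \ref{prop:tannaka}(a), there is $X\in\W$ with $V_X=V$ such that $F((\lambda\otimes\Id)\rho(v))=[\lambda|X|v]$ for all $\lambda,v$. Applying $j$ gives $X=(j\circ F)_V$. So $j\circ F$ is of type $\W$, and $F$ is recovered from it by (\ref{eq:tilde}).
\end{proof}

\begin{proof}\textbf{of Theorem \ref{mainthm}.}
Let $\varphi:H\to A$ be an algebra map of type $\W$, with $\W$ rigid. By Lemma \ref{lem:rigid}, the condition on the type is empty for $\W=\mathcal I$. We have $\varphi_{V\otimes V'}=\varphi_V\boxtimes\varphi_{V'}$ and $\varphi_k=\one$. By (\ref{eq:tilde}), $\tilde\varphi$ is thus a morphism of bialgebras, hence of Hopf algebras. Since $j$ is an algebra map, Lemma \ref{lem:univ} gives assertion 1.

Let now $\W$ be wide, and write $Q=Q(\W)$. Every member of $\W$ has a composition series in $\W$. It is therefore isomorphic to a block triangular matrix with diagonal blocks in $\mathcal S$, and Lemma \ref{lem:chains} shows that $Q=\bigcup_nF_n$. Rule (\ref{eq:red}), applied to a repeated colour $X$ and to $f\in D_X$, for which $\partial f=0$, shows that words are balanced over $D_X$. For general $f$, it shows that a word of length $n$ lies in $F_{n-1}$ as soon as one of its letters is a coboundary. Hence $\theta_n$ is well defined and surjective. It is compatible with the coproducts by (\ref{eq:dec}), and $\theta_0$ is the identification $T_0=K$.

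Let us prove that $\theta_1$ is injective. Its kernel is a sub-bicomodule of $T_1$, so it comes through (\ref{eq:morita}) from sub-bimodules $N_{XY}\subset E_{XY}$. Let $\bar a\in N_{XY}$. Then $[\lambda|XaY|v]\in K$ for all $\lambda\in V_X^*$ and $v\in V_Y$. The coefficients in the other blocks of $\smat Xa0Y$ are zero or are coefficients of $X$ or $Y$. All the coefficients of this matrix therefore lie in $K$, so it is semisimple and the extension splits. Thus $a$ is a coboundary and $\bar a=0$.

For $n\ge1$, formula (\ref{eq:dec}) shows that $\bar\Delta_n$ vanishes on $F_{n-1}$, and that $\bar\Delta_n\circ\theta_n$ is the composite of (\ref{eq:top}) with $\theta_1^{\otimes n}$. This composite is injective. So $\theta_n$ is bijective, and $\bar\Delta_n$ is injective on $F_n/F_{n-1}$. If $x\in\ker\bar\Delta_{n+1}$ lies in $F_m$ with $m>n$, then $\bar\Delta_m(x)=0$, hence $x\in F_{m-1}$. It follows that $\ker\bar\Delta_{n+1}=F_n$, which completes the proof of assertion 2.

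Under the hypothesis of assertion 3, the algebras $D_X\otimes D_Y^{op}$ are semisimple, so the sections exist. Use them to choose the letters in the formula for $\theta_n$. We get a map $\Phi:T\to Q$, well defined because words are balanced, and a coalgebra map by (\ref{eq:dec}). It sends $T_n$ into $F_n$ and induces $\theta_n$, so it is bijective.
\end{proof}

For $\W=\mathcal N$, the only simple colour is $\one$, and $E_{\one\one}=A$. Formulas (\ref{eq:dec}) and (\ref{eq:qsh}) then identify $Q(\mathcal N)$ with $QSh(A)$. The only simple comodule of a conilpotent Hopf algebra is the trivial one, so its algebra maps to $A$ are all of type $\mathcal N$. This is (\ref{eq:MP}). The embedding theorem of \cite{MP} extends as well.

\begin{corollary}\label{cor:embed}
Every Hopf algebra $H$ is canonically a Hopf subalgebra of $CQSh(H)$. Over a perfect field, it therefore embeds into a Hopf algebra whose underlying coalgebra is a cotensor coalgebra over its coradical.
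\end{corollary}

Indeed, the Hopf algebra map $\iota=\widetilde{\Id_H}$ satisfies $j\circ\iota=\Id_H$.

\begin{remark}
The construction of $\theta_n$ used only multilinearity and (\ref{eq:red}). Since $\theta_n$ is injective, these generate all the linear relations between words with colours in $\mathcal S$.
\end{remark}

\section{From quasi-shuffles to shuffles}\label{s5}

For commutative $A$ in characteristic zero, Hoffman \cite{Ho} used an exponential to identify $QSh(A)$ with the shuffle Hopf algebra $Sh(A)$, that is, with its own associated graded. The same device works in the presence of colours, once the sections in Theorem \ref{mainthm} are chosen compatibly with the product. A Hopf algebra is called \emph{coradically graded} if it has a Hopf algebra grading that induces its coradical filtration.

\begin{theorem}\label{thm:hoffman}
Let $\W$ be rigid, for instance $\W=\mathcal I$. The Hopf algebra $Q(\W)$ is coradically graded if and only if $A$ is commutative and $k$ has characteristic zero. In that case there is an isomorphism of affine group schemes
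\[
\Spec Q(\W)\cong\Spec K\ltimes\Spec Sh(W),\qquad W=\bigoplus_{Y\in\mathcal S}E_{\one Y}\otimes_{D_Y}V_Y ,
\]
with a proreductive first factor and a free prounipotent second factor.
\end{theorem}

\begin{proof}
Write $Q=Q(\W)$. For $a\in A$, the word $[a]=[1|\one a\one|1]$ is primitive and $j[a]=a$. In a coradically graded Hopf algebra, all primitive elements have degree one. The primitive element $[a][b]-[b][a]$, of degree two, must then vanish, and applying $j$ gives $ab=ba$. In characteristic $p$, the primitive element $[1_A]^p$ would vanish for the same reason, although $j$ maps it to $1_A$. So both conditions are necessary.

Assume that they hold. Then $Q$ is commutative. By Chevalley's theorem, tensor products of semisimple representations of an affine group scheme in characteristic zero are semisimple \cite{Mi}. So $K$ is a Hopf subalgebra, and $T=\gr Q$ is a commutative graded Hopf algebra \cite[\S5.2]{Mo}. Its product is (\ref{eq:qsh}) without the steps $(1,1)$, which produce shorter words. Let $\chi$ be the restriction of $j$ to $K$, extended by zero in positive degrees to a character of $T$.

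We first choose the sections. Under (\ref{eq:morita}), the family $(L_{XY})$ corresponds to $K\otimes A\otimes K$. The projections $L_{XY}\to E_{XY}$ correspond to the surjection of bicomodules
\[
q:K\otimes A\otimes K\to T_1,\qquad[\lambda|X|x]\otimes a\otimes[\mu|Y|v]\mapsto[\lambda|X(x\mu\otimes a)Y|v]\bmod K ,
\]
where $x\mu:V_Y\to V_X$ is the map $y\mapsto\mu(y)x$. By (\ref{eq:coend}), this formula remains valid for semisimple $X$ and $Y$. Formula (\ref{eq:qsh}), for a word of length zero and a word of length one, then says that $q$ is $K$-linear for the action
\[
c\cdot(b\otimes a\otimes b')=\sum c_{(1)}b\otimes\chi(c_{(2)})a\otimes c_{(3)}b'.
\]
Thus $q$ is a morphism in the category of $K$-bicomodules with a left $K$-action for which both coactions are $K$-linear. By the fundamental theorem of Hopf modules \cite[\S1.9]{Mo}, taking left coinvariants is an equivalence from this category to that of right $K$-comodules of any dimension, which is semisimple. So $q$ has a $K$-linear and bicolinear section.

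By (\ref{eq:morita}), this section comes from bimodule sections $E_{XY}\to L_{XY}$. Let $\Phi:T\to Q$ be the corresponding coalgebra isomorphism. The restriction $\psi_1$ of $j\circ\Phi$ to $T_1$ is the section followed by $\eta\otimes\Id\otimes\eta$, whence
\[
\psi_1(cx)=\chi(c)\psi_1(x)\qquad(c\in K,\ x\in T_1).
\]
Extend $\psi_1$ by zero in the other degrees. Then $\psi_1(xy)=\chi(x)\psi_1(y)+\psi_1(x)\chi(y)$ on $T$, so $\psi_1\ast\chi^{\ast-1}$ is an infinitesimal character concentrated in degree one. Therefore
\[
\psi=\exp^{\ast}(\psi_1\ast\chi^{\ast-1})\ast\chi
\]
is a character of $T$, and it agrees with $j\circ\Phi$ on $T_0\oplus T_1$. In particular it is of type $\W$.

Theorem \ref{mainthm} provides a Hopf algebra map $\tilde\psi:T\to Q$. By Lemma \ref{lem:univ}, it coincides with $\Phi$ on the subcoalgebra $T_0\oplus T_1$. Both are coalgebra maps, so $\bar\Delta_n\circ\tilde\psi=\bar\Delta_n\circ\Phi$ on $T_n$: only the component (\ref{eq:top}) of $\Delta^{[n]}$ contributes. Hence $\tilde\psi-\Phi$ maps $T_n$ into $F_{n-1}$, and $\tilde\psi$ is an isomorphism.

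Finally, a graded Hopf algebra that is the cotensor coalgebra of $T_1$ over $K$ is the bosonization of the braided shuffle algebra on the coinvariants of $T_1$ \cite{Ni1,Ro}. The left coinvariants of $T_1$ form the space $W$. The braiding is the flip, because $T$ is commutative. This gives the semidirect product.
\end{proof}

\section{The map $\Sigma$ and rational series.}\label{s6}

The most direct way to drop conilpotency in (\ref{eq:MP}) would be to allow infinite sums of ordinary words. The product $\star$ extends to $\widehat{QSh}(A)=\prod_nA^{\otimes n}$, and we define
\[
\Sigma=\sum_{n\ge0}(j-e)^{\otimes n}\circ\Delta^{[n]}:CQSh(A)\to\widehat{QSh}(A).
\]
Explicitly, $\Sigma[\lambda|X|v]=\sum_n\lambda(X-1)^{\cdot n}v$, where the matrix powers are computed by concatenating the entries. This is a rational series. Expanding the concatenation powers of
\[
X\boxtimes Y-1=(X-1)\boxtimes1+1\boxtimes(Y-1)+(X-1)\boxtimes(Y-1)
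\]
shows that $\Sigma$ is an algebra map. By coassociativity, it turns $\Delta$ into deconcatenation. For an algebra map $\varphi:H\to A$, we have $\Sigma\circ\tilde\varphi=\sum_n(\varphi-e)^{\otimes n}\circ\Delta^{[n]}$. This is the formula of \cite{MP}, except that the sum no longer stops.

So the right adjoint is an algebra of rational series whenever $\Sigma$ is injective. Recall that $A$ is \emph{stably finite} if $yx=1$ implies $xy=1$ in every $M_n(A)$. Commutative algebras, noetherian algebras and subalgebras of stably finite algebras are stably finite.

\begin{theorem}\label{thm:series}
\begin{enumerate}
\item If $A$ is stably finite, $\Sigma$ is injective.
\item Let $k$ have characteristic zero. If $A$ contains $s,t$ with $ts=1\ne st$, then $\Sigma$ is not injective. Hence $A$ is stably finite if and only if $\Sigma$ is injective for all the algebras $M_n(A)$.
\item There is a complex algebra which is not stably finite and for which $\Sigma$ is injective.
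\end{enumerate}
\end{theorem}

The question is a form of the problem of deciding when a quotient bialgebra of a Hopf algebra keeps an antipode. Nichols \cite{Ni2} showed that it need not, and the use of stable finiteness for this purpose is due to Skryabin \cite{Sk}. Assertion 1 adapts that idea; assertions 2 and 3 measure how sharp it is.

\begin{lemma}\label{lem:sigma}
The map $\Sigma$ is injective if and only if, in every totally invertible matrix $Z=\smat Pa0R$ with square diagonal blocks, $P$ is invertible. In that case $P$ and $R$ are totally invertible.
\end{lemma}

\begin{proof}
Suppose that $\Sigma$ is injective, and let $W=V_P$. For $v\in W$ and $\lambda\in W^\perp$ we have $\Sigma[\lambda|Z|v]=0$, so $[\lambda|Z|v]=0$. Applying $j\circ S$ gives $\lambda Z^{-1}v=0$. Thus $W$ is invariant under $Z^{-1}$, and $P$ is invertible.

Suppose conversely that the condition holds. As $P$ and $Z$ are invertible, so is $R$. Then $Z^\vee$ is, after reordering, block upper triangular with diagonal $R^\vee,P^\vee$, and by iteration $P,R\in\mathcal I$. Using direct sums, any element of $CQSh(A)$ can be written as a single symbol $[\lambda|Z|v]$. Let $W$ be the span of the images of $v$ under all products, including the empty one, of the operators $(\Id\otimes\xi)(Z-1)$, $\xi\in A^*$. It is an invariant subspace, so the restriction $P$ of $Z$ to $W$ lies in $\mathcal I$. If $\Sigma[\lambda|Z|v]=0$, then $\lambda$ vanishes on $W$, and $[\lambda|Z|v]=[0|P|v]=0$ by (\ref{eq:coend}).
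\end{proof}

Assertion 1 follows at once, since the upper left block $P'$ of $Z^{-1}$ satisfies $P'P=1$.

For the other two assertions we use the algebra $\mathcal J=k\langle s,t\rangle/(ts-1)$. It acts faithfully on the space with basis $w_0,w_1,\dots$ by $sw_i=w_{i+1}$, $tw_{i+1}=w_i$, $tw_0=0$, see \cite{Ja}. If $\alpha=(\alpha_i)_{i\ge0}$ is an eventually constant sequence of scalars, the operator $w_i\mapsto\alpha_iw_i$ is a linear combination of the $s^it^i$. We write it $\alpha\in\mathcal J$.

\begin{lemma}\label{lem:toeplitz}
In characteristic zero, the matrix $\smat s10t$ is totally invertible over $\mathcal J$.
\end{lemma}

\begin{proof}
It belongs to the family of matrices
\[
Z(\alpha,\beta,\gamma,\delta)=\begin{pmatrix}s\alpha&\beta\\-\gamma&\delta t\end{pmatrix},
\]
where $\alpha,\beta,\gamma,\delta$ are eventually constant sequences of rational numbers with $\alpha_i,\beta_i,\delta_i>0$ and $\gamma_i\ge0$. It suffices to show that each member $Z$ of the family is invertible, with dual isomorphic to another member. On the column vectors $x_i=(w_i,0)$ and $y_i=(0,w_i)$,
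\[
Zx_i=\alpha_ix_{i+1}-\gamma_iy_i,\qquad Zy_{i+1}=\beta_{i+1}x_{i+1}+\delta_iy_i,\qquad Zy_0=\beta_0x_0 .
\]
The operator $Z$ thus splits into the nonzero scalar $\beta_0$ and $2\times2$ blocks of determinant $d_i=\alpha_i\delta_i+\beta_{i+1}\gamma_i>0$. Inverting them gives
\[
Z^{-1}=\begin{pmatrix}\delta't&-\beta'\\\gamma'&s\alpha'\end{pmatrix},
\]
where
\[
\alpha'_i=\frac{\alpha_i}{d_i},\qquad\beta'_i=\frac{\beta_{i+1}}{d_i},\qquad\gamma'_0=\frac1{\beta_0},\qquad\gamma'_{i+1}=\frac{\gamma_i}{d_i},\qquad\delta'_i=\frac{\delta_i}{d_i}.
\]
These sequences are eventually constant and satisfy the same inequalities. Conjugating $Z^\vee$ by the scalar matrix $\smat01{-1}0$ gives $Z(\alpha',\beta',\gamma',\delta')$.
\end{proof}

If $ts=1\ne st$ in $A$, the image of this matrix under $\mathcal J\to A$ is totally invertible, while its block $s$ is not invertible. By Lemma \ref{lem:sigma}, $\Sigma$ is not injective. Since stable finiteness passes from $A$ to $M_n(A)$, this proves assertion 2.

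\medskip
\begin{proof}\textbf{of assertion 3.}
Let $k=\CC$, and let $\sigma:\mathcal J\to\CC[z,z^{-1}]$ be the symbol map $s\mapsto z$, $t\mapsto z^{-1}$. Let $\bar A$ be the algebra of continuous maps $h:[0,1]\times SU(2)\to M_2(\CC)$ such that
\[
h(0,g)=a(g),\qquad h(1,g)=b(g)1_2
\]
for some Laurent polynomial $a$, evaluated at the matrix $g$, and some scalar function $b$. The maps $h\mapsto a$ and $h\mapsto b$ are well defined algebra maps. Pointwise determinants show that $\bar A$ is stably finite. Our example is
\[
A=\{(\tau,h)\in\mathcal J\times\bar A\ ;\ \sigma(\tau)=a\}.
\]

For $N\ge2$, continuous maps $SU(2)\to GL_N(\CC)$ are classified up to homotopy by their degree in $\pi_3(GL_N(\CC))=\mathbb Z$, the standard inclusion having degree one. The degree is unchanged by stabilization, which also defines it for $N=1$, and it is additive under pointwise products and block sums. It is unchanged by taking inverse transposes, because this automorphism is inner on $SU(2)$.

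\emph{The algebra $A$ is not stably finite.} The maps $g\mapsto\operatorname{diag}(g^2,1_2)$ and $g\mapsto(g_{il}1_2)_{i,l}$ from $SU(2)$ to $GL_4(\CC)$ both have degree two. A homotopy between them is an element $\Gamma\in GL_2(\bar A)$ with $a$-component $\operatorname{diag}(z^2,1)$. The elements $x=(\operatorname{diag}(s^2,1),\Gamma)$ and $y=(\operatorname{diag}(t^2,1),\Gamma^{-1})$ of $M_2(A)$ satisfy $yx=1\ne xy$.

\emph{A constraint on totally invertible matrices over $\bar A$.} Let $h\in GL_m(\bar A)$ have components $a$ and $b$, and write $\det a=cz^d$. As $\CC[z,z^{-1}]$ is Euclidean, $a$ is the product of $\operatorname{diag}(cz^d,1,\dots,1)$ and of elementary matrices. So $g\mapsto a(g)$ has degree $d$. Since $h$ is a homotopy from this map to $b\otimes1_2$, we get $d=2\deg b$. If $h^\vee$ is also invertible, the same identity for $h^\vee$ reads $-d=2\deg b$. Hence $d=0$.

\emph{The map $\Sigma$ is injective.} Let $\smat P{*}0R$ be totally invertible over $A$, and write $P=(\tau,h)$. As above, $P$ has a left inverse $P'=(\tau',h')$. By assertion 1 and Lemma \ref{lem:sigma} for $\bar A$, the matrix $h$ is totally invertible. So $hh'=1$, and $\det\sigma(\tau)$ is a nonzero constant.

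The kernel of $\sigma$ consists of operators of finite rank. A square matrix over $\mathcal J$ with invertible symbol therefore has a finite-dimensional kernel and cokernel, and its index depends only on the symbol and is additive under products. Elementary matrices and invertible scalar matrices lift to invertible operators, so $\tau$ has index zero. Being injective, $\tau$ is bijective, and $\tau\tau'=1$. Thus $PP'=1$, and Lemma \ref{lem:sigma} applies.
\end{proof}

We do not know whether assertion 2 holds in positive characteristic. Nor do we have a description of the individual algebras with injective $\Sigma$ that is simpler than Lemma \ref{lem:sigma}.

\section{The universal semigroup and renormalization.}\label{s7}

Let $\W$ be wide. For $f\in\mathcal{L}(Q(\W),A)$ and $\varphi\in\mathcal{L}(C,A)$ of type $\W$, set $f\odot\varphi=f\circ\tilde\varphi$. As $\tilde\varphi$ is a coalgebra map,
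\begin{equation}\label{eq:odot}
j\odot\varphi=\varphi,\qquad e\odot\varphi=e,\qquad(f\ast g)\odot\varphi=(f\odot\varphi)\ast(g\odot\varphi).
\end{equation}
For $\W=\mathcal I$, the operation $\odot$ makes
\[
\Hom_{Alg}(CQSh(A),A)\cong\End_{Hopf}(CQSh(A))
\]
a semigroup with unit $j$, acting on $\Hom_{Alg}(H,A)$ for every Hopf algebra $H$. By Theorem \ref{mainthm} and the Yoneda lemma, its elements are exactly the operations on these sets that are natural in $H$. Renormalization is only partially defined, and requires another class of colours.

Assume that $A=A_+\oplus A_-$, where $A_\pm$ are subalgebras, not necessarily unital, with projections $p_\pm$. In other words, $(A,p_+)$ is an idempotent Rota--Baxter algebra. The algebras $\End(V)\otimes A$ and $\mathcal{L}(C,A)$ inherit such a splitting. In any algebra $B=B_+\oplus B_-$, let $G_\pm$ be the group of invertible $x$ such that $x-1$ and $x^{-1}-1$ lie in $B_\pm$.

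\begin{definition}
A Birkhoff decomposition of $x\in B$ is an equality $x_-x=x_+$ with $x_\pm\in G_\pm$. We write $\mathcal B$ for the class of matrices over $A$ that have one.
\end{definition}

The decomposition is unique, since $G_+\cap G_-=\{1\}$. For unital maps on a conilpotent Hopf algebra, it is the usual one.

\begin{proposition}\label{prop:birk}
The class $\mathcal B$ is wide. The map $j\in\mathcal{L}(Q(\mathcal B),A)$ has a Birkhoff decomposition, given by $j_\pm[\lambda|X|v]=\lambda X_\pm v$. For a word $\mathbf w=[\lambda|X_0a_1\cdots a_nX_n|v]$ with $n\ge1$, put $b_i=(X_{i-1})_-\,a_i\,(X_i)_+^{-1}$. Then
\begin{equation}\label{eq:birk}
\begin{array}{rcl}
j_+(\mathbf w)&=&(-1)^{n-1}\,\lambda\ p_+\big(p_-(\cdots p_-(p_-(b_1)b_2)\cdots b_{n-1})b_n\big)\,(X_n)_+\,v,\\[3pt]
j_-(\mathbf w)&=&(-1)^{n}\,\lambda\ p_-\big(p_-(\cdots p_-(p_-(b_1)b_2)\cdots b_{n-1})b_n\big)\,(X_n)_-\,v,
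\end{array}
\end{equation}
the argument of the outer projection being $b_1$ when $n=1$. If $A$ is commutative, $\mathcal B$ is rigid and $j_\pm$ are characters.
\end{proposition}

\begin{proof}
A morphism $f:X\to Y$ between members of $\mathcal B$ satisfies $Y_-fX_-^{-1}=Y_+fX_+^{-1}$. The left side differs from $f$ by a matrix with entries in $A_-$, the right side by a matrix with entries in $A_+$. So both are equal to $f$. Thus $f$ intertwines the factors and their inverses, which induce decompositions of its kernel and cokernel. This also shows that $j_\pm$ respect (\ref{eq:coend}).

We treat extensions by first factoring the diagonal blocks, as is classical for Wiener--Hopf factorization \cite{CG}. Let $Z$ be the bidiagonal matrix of $\mathbf w$, and let $P_\pm$ be block diagonal with blocks $(X_i)_\pm$. Then $P_-ZP_+^{-1}=1+N$, where $N$ has the $b_i$ just above the diagonal and zeros elsewhere. The finite sum
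\[
U_-=1-p_-(N)+p_-(p_-(N)N)-\cdots
\]
satisfies $U_-=1-p_-(U_-N)$. Hence $U_+:=U_-(1+N)=1+p_+(U_-N)$. The matrices $U_\pm-1$ are strictly triangular with entries in $A_\pm$, so $U_\pm\in G_\pm$. It follows that $Z\in\mathcal B$, with $Z_\pm=U_\pm P_\pm$. The case $n=1$ completes the proof that $\mathcal B$ is wide, and the upper right blocks of $Z_\pm$ give (\ref{eq:birk}).

Convolution on $Q(\mathcal B)$ corresponds to the product of matrices. So $j_-\ast j=j_+$, and $j_\pm$ has inverse $[\lambda|X|v]\mapsto\lambda X_\pm^{-1}v$, whence $j_\pm\in G_\pm$. If $A$ is commutative, $\boxtimes$ and duality are compatible with matrix products and preserve $G_\pm$. Then $(X\boxtimes Y)_\pm=X_\pm\boxtimes Y_\pm$ and $(X^\vee)_\pm=(X_\pm)^\vee$, which gives the last assertion.
\end{proof}

When all the colours are $\one$, we have $b_i=a_i$, and (\ref{eq:birk}) is the formula of Menous and Patras. The next statement is the counterpart, for Birkhoff decompositions, of Takeuchi's observation that convolution invertibility can be tested on the coradical \cite{Ta}.

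\begin{theorem}\label{thm:birkhoff}
Let $C$ be any coalgebra and $\varphi\in\mathcal{L}(C,A)$. The following are equivalent:
\begin{enumerate}
\item $\varphi$ has a Birkhoff decomposition;
\item the restriction of $\varphi$ to the coradical has one;
\item the matrix $\varphi_V$ has one for every simple comodule $V$.
\end{enumerate}
In that case $\varphi$ is of type $\mathcal B$ and $\varphi_\pm=j_\pm\odot\varphi$. If moreover $C$ is a Hopf algebra, $A$ is commutative and $\varphi$ is a character, then $\varphi_\pm$ are characters.
\end{theorem}

\begin{proof}
Restriction to the coradical and $\varphi\mapsto\varphi_V$ are algebra maps compatible with $p_\pm$. So 1 implies 2, which implies 3. Condition 3 says that $\varphi$ is of type $\mathcal B$, since $\mathcal B$ is wide. By (\ref{eq:odot}) and Proposition \ref{prop:birk}, the maps $j_\pm\odot\varphi$ then lie in $G_\pm$ and satisfy $(j_-\odot\varphi)\ast\varphi=j_+\odot\varphi$. Under the last hypotheses, $\tilde\varphi$ is an algebra map by Theorem \ref{mainthm}, and so are $j_\pm$.
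\end{proof}

Concretely, one factors the matrices $\varphi_V$ of the simple comodules, expands any other coefficient into words by Lemma \ref{lem:chains}, and applies (\ref{eq:birk}). No recursion is needed.

\section{Pointed Hopf algebras, recursive sequences, Laurent series}

\begin{example}[Pointed Hopf algebras]
The simple objects of $\mathcal P$ are the units $g\in A^\times$, and $E_{gh}=A/k(h-g)$. Over any field, $Q(\mathcal P)$ is therefore a path coalgebra. A basis is given by the words
\[
[g_0\,a_1\,g_1\cdots a_n\,g_n],
\]
where $g_i\in A^\times$ and $a_i$ runs over a basis of a complement of $k(g_i-g_{i-1})$ in $A$. Formula (\ref{eq:qsh}) gives for instance
\begin{align*}
[g_0\,a\,g_1]\,[h_0\,b\,h_1]={}&[(g_0h_0)\,(ah_0)\,(g_1h_0)\,(g_1b)\,(g_1h_1)]\\
&+[(g_0h_0)\,(g_0b)\,(g_0h_1)\,(ah_1)\,(g_1h_1)]+[(g_0h_0)\,(ab)\,(g_1h_1)].
\end{align*}
An algebra map from a pointed Hopf algebra to $A$ sends group-like elements to units, so it is of type $\mathcal P$. Hence $Q(\mathcal P)$ is the cofree pointed Hopf algebra on $A$. As in Corollary \ref{cor:embed}, every pointed Hopf algebra embeds into a Hopf algebra whose coalgebra is a path coalgebra.
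\end{example}

\begin{example}[Recursive sequences]
For $A=k$, the map $[\lambda|X|v]\mapsto(\lambda X^mv)_{m\in\mathbb Z}$ identifies $CQSh(k)$ with the finite dual of $k[x,x^{-1}]$, that is, with two-sided linearly recursive sequences. The word $[g\,1\,g\cdots1\,g]$ of length $n$ becomes the sequence $\binom mn g^{m-n}$. For algebraically closed $k$, Theorem \ref{mainthm} gives back this classical basis. For $A=k^r$, the simple colours are the finite-dimensional irreducible representations of the free group on $r$ generators, so no list of the colours should be expected in general.

The case $A=k$ also shows that assertion 3 of Theorem \ref{mainthm} fails over every imperfect field. Let $p$ be the characteristic, $c\in k\setminus k^p$, and $R=k[x]/(x^p-c)^2$. A cotensor coalgebra retracts onto its coradical. Such a retraction of $CQSh(k)$ would restrict to the irreducible subcoalgebra $R^*$, and dually would lift the class of $x$ in $k[x]/(x^p-c)$ to a $p$-th root of $c$ in $R$. But every lift has $p$-th power $x^p\neq c$.
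\end{example}

\begin{example}[Dimensional regularization]
Let $A=k((\varepsilon))$, with $A_+=k[[\varepsilon]]$ and $A_-=\varepsilon^{-1}k[\varepsilon^{-1}]$. In $A$ we have $G_-=\{1\}$ and $G_+=k[[\varepsilon]]^\times$. By Theorem \ref{thm:birkhoff}, a linear map $\varphi$ on a pointed coalgebra has a Birkhoff decomposition if and only if $\varphi(g)$ has valuation zero for every group-like element $g$.

For non-pointed coalgebras, consider the character $\varphi$ of the coordinate ring of $SL_2$ given by $X=\smat{\varepsilon}10{\varepsilon^{-1}}$. It has a Birkhoff decomposition, namely
\[
\begin{pmatrix}1&0\\-\varepsilon^{-1}&1\end{pmatrix}\begin{pmatrix}\varepsilon&1\\0&\varepsilon^{-1}\end{pmatrix}=\begin{pmatrix}\varepsilon&1\\-1&0\end{pmatrix},
\]
although neither diagonal entry of $X$ has one. Thus $X$ is simple in $\mathcal B$ but not in $\mathcal I$. In $CQSh(A)$ we have $\tilde\varphi(c_{21})=[v_2^*|X|v_1]=0$, whereas $\varphi_+(c_{21})=-1$. No linear map $f:CQSh(A)\to A$ can therefore satisfy $f\odot\varphi=\varphi_+$. In the conilpotent case, the single Hopf algebra $QSh(A)$ carries both the adjunction and the renormalization formulas. In general these two roles are played by $CQSh(A)$ and $Q(\mathcal B)$ respectively, and the first cannot replace the second.
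\end{example}

\end{document}
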